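\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{claim}[theo]{Claim}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Div}{{\rm Div}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Mct}{\mathcal{M}^{\rm ct}}

\title{On powers of divisors in the Chow ring of very general Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} We prove that on the Jacobian $J$ of a very general curve of genus $g\geq 2k$, every divisor $D\in\Pic^0(J)$ with $D^k=0$ in $\CH^k(J)$ is torsion. The case $k=2$, $g=4$ is due to Voisin. For a very general hyperelliptic curve of genus $g\geq 2k$, we find all the solutions of $D^k=0$. The proof uses a second result: along a Hodge generic subvariety of codimension $c<g$ of $\mathcal{M}_{g,n}$, a nonzero combination of degree $0$ of the marked points has nonzero $(g-c)$-th power. For $n=2$ this exponent is optimal.
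\end{abstract}

\section{Introduction}
Let $A$ be a complex abelian variety. Throughout the paper, Chow groups have rational coefficients. For each $k$, the divisors $D\in\Pic^0(A)$ with $D^k=0$ in $\CH^k(A)$ form a countable union of subvarieties, which contains the torsion points. Voisin \cite{voisinchowab} showed that this set has dimension at most $k-1$, and that it is countable when $A$ is very general of dimension at least $2k-1$. Colombo, Naranjo and Pirola \cite{cnp} showed that the dimension $k-1$ is reached by hyperelliptic Jacobians.

In \cite[Theorem 1.2]{voisin}, Voisin proves that $D^2=0$ forces $D$ to be torsion in two cases: for a very general abelian variety of dimension at least $4$, and for the Jacobian of a very general curve of genus $4$. She expects the second statement to hold in every genus $g\geq4$, and for abelian varieties she conjectures the analogue for $k$-th powers in the range $g\geq 2k$ (see \cite[Remarks 1.4 and 1.5]{voisin}). Our first result obtains this whole range for Jacobians, although they depend on only $3g-3$ parameters. For a curve $C$, we identify $\Pic^0(C)$ with $\Pic^0(J(C))$, and $D^k$ always denotes the power in $\CH^k(J(C))$.

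\begin{theo}\label{theomain} Let $k\geq1$ and $g\geq 2k$.

(i) Let $C$ be a very general curve of genus $g$. If $D\in\Pic^0(C)$ satisfies $D^k=0$, then $D$ is torsion.

(ii) Let $C$ be a very general hyperelliptic curve of genus $g$, with involution $\iota$. Then $D\in\Pic^0(C)$ satisfies $D^k=0$ if and only if
$$ND=\sum_{i=1}^{k-1}a_i(p_i-\iota p_i)\quad{\rm in}\ \Pic^0(C)$$
for some points $p_i\in C$ and some integers $N>0$, $a_i$.
\end{theo}

Equivalent statements about $0$-cycles on $C^k$ and on $J(C)$ are given in Section \ref{seccons}. The same range $g\geq 2k$ appears in the recent paper \cite{drakengren}, where Drakengren proves the nonvanishing of a specific tautological $0$-cycle on $C^k$. Theorem \ref{theomain} concerns all divisors at once, including those which depend on the curve through an unknown covering of the moduli space.

The proof of (i) requires a separate study of divisors with small support, for which we get a much larger exponent. We say that a family of curves is {\it Hodge generic} if the Jacobian of its very general member has Mumford--Tate group ${\rm GSp}(2g)$. This holds for the universal curve and, by \cite{acampo}, for the universal hyperelliptic curve.

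\begin{theo}\label{theopoints} Let $g,n\geq2$ and let $a_1,\ldots,a_n$ be nonzero integers with sum $0$. Let $S\subset\mathcal{M}_{g,n}$ be an irreducible Hodge generic subvariety of codimension $c<g$. Then for a very general point $(C,p_1,\ldots,p_n)$ of $S$,
$$(a_1p_1+\ldots+a_np_n)^{g-c}\not=0\quad{\rm in}\ \CH^{g-c}(J(C)).$$
\end{theo}

A subvariety of $\mathcal{M}_{g,n}$ which dominates $\mathcal{M}_g$ is Hodge generic and has codimension at most $n$. Hence no component of the locus where $(\sum a_ip_i)^{g-n}$ vanishes can dominate $\mathcal{M}_g$, and we get:

\begin{coro}\label{coropoints} Let $C$ be a very general curve of genus $g$. Every nonzero divisor $D$ of degree $0$ on $C$ which is supported on $n<g$ points satisfies $D^{g-n}\not=0$.
\end{coro}

For $n=2$, neither exponent can be increased.

\begin{prop}\label{propsharp} (i) For $1\leq c<g$, there is an irreducible Hodge generic subvariety of codimension $c$ of $\mathcal{M}_{g,2}$ along which $(p_1-p_2)^{g-c+1}=0$.

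(ii) A very general curve of genus $g\geq3$ has two points $p,q$ such that $p-q$ is not torsion and $(p-q)^{g-1}=0$.
\end{prop}

\begin{rema}{\rm For $g=3$, the points in (ii) and the vanishing of the square were found in \cite[Section 2.2]{cnp}. Since $p-q$ is not torsion, both parts of \cite[Theorem 1.2]{voisin} fail in dimension $3$, the case left open in \cite[Remark 3.21]{voisin}. Thus for $k=2$, Theorem \ref{theomain}(i) covers every genus $g\geq2$ in which its conclusion is true.}
\end{rema}

\begin{rema}{\rm For $g\geq3$, let $m(g)$ be the least integer $m$ such that a very general Jacobian of dimension $g$ carries a nontorsion $D\in\Pic^0$ with $D^m=0$. Our results give
$$\lfloor g/2\rfloor+1\leq m(g)\leq g-1.$$
In particular $m(3)=2$ and $m(4)=3$. We have not been able to determine $m(g)$ for $g\geq5$.}
\end{rema}

\subsection{Strategy of the proofs}
The first half of the proof of Theorem \ref{theomain} follows the plan of \cite{voisin}: one analyzes an infinitesimal invariant, differentiates once more and applies the Hopf lemma, and finally uses the Ax--Schanuel theorem of \cite{bcfn}. The infinitesimal invariant of $D$ is represented by a linear map $\phi:H^0(K_C)\rightarrow H^0(2K_C)$, defined up to multiplication by a holomorphic $1$-form. In \cite{voisin}, the equation $D^2=0$ gives a representative of rank at most $1$. For higher powers we have to allow poles. We show that $\phi$ agrees, on a subspace of codimension less than $k$, with multiplication by a {\it meromorphic} $1$-form $\eta$. We deduce that a multiple of $D$ is equivalent to a divisor supported on the poles of $\eta$. This proves (ii), and reduces (i) to Corollary \ref{coropoints}.

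Divisors supported on fewer than $k$ points always satisfy this infinitesimal condition, so Theorem \ref{theopoints} needs a global argument. We detect the cycle on a curve of compact type with many components, as Yin \cite{yin} did with two components for the Faber--Pandharipande cycle. The difficulty is that $S$ is arbitrary, so we cannot choose the degeneration. We find it by means of the intersection number
\begin{equation}\label{eqnumber}\int_{\overline{S}}\lambda_g\,\theta^g\,\psi_1^{\,\dim S-2g},\end{equation}
where $\theta$ is the pull-back of a theta class by the section $\sum a_ip_i$. On the one hand, this number is positive, by a curvature computation and a second use of Ax--Schanuel. On the other hand, a relation of Buryak, Shadrin, Spitz and Zvonkine \cite{bssz} expresses it in terms of integrals of $\lambda_g\theta^g$ over $2g$-dimensional families in $\overline{S}$ whose Jacobians have at least $g-c$ factors. One of these integrals is nonzero, and we show that on the corresponding family the infinitesimal invariant of $D^{g-c}$ does not vanish.

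\section{A review of infinitesimal invariants and monodromy}
We will use two standard facts about a cycle on the total space of a smooth projective family (see \cite[Section 3.1]{voisinchow}). The set of fibers on which it vanishes is a countable union of closed algebraic subsets of the base. If it vanishes on all fibers, then it vanishes over a dense Zariski open set.

\subsection{Powers of the infinitesimal invariant}\label{secinf}
Let $A\rightarrow T$ be a principally polarized abelian scheme over a smooth variety. Let $H$ be the local system of degree $1$ cohomology groups, $(\mathcal{H},\nabla)$ the associated flat bundle, $\langle\,,\rangle$ its symplectic form, and $E=\mathcal{H}^{1,0}$ the Hodge bundle. A section $D$ of $\Pic^0(A/T)=\mathcal{H}/(E+H_\mathbb{Z})$ has local $C^\infty$ lifts $\nu$ to $\mathcal{H}$. For sections $\omega,\omega'$ of $E$, put
$$\mu(\omega,\omega')=\langle\nabla\omega,\omega'\rangle,\qquad \phi_\nu(\omega)=\langle\nabla\nu,\omega\rangle.$$
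These are $(1,0)$-forms on $T$, and $\mu$ is symmetric and tensorial. If $\nu$ is changed by a section $\eta$ of $E$, then $\phi_\nu$ changes by $\mu(\eta,\cdot)$. So $\phi_\nu:E_t\rightarrow\Omega_{T,t}$ depends only on $D$ and on the value $\nu(t)$. Its class modulo $E_t$ is the infinitesimal invariant of Griffiths \cite{griffiths}.

We denote by $b$ a lift with values in $H_\mathbb{R}$. It is unique modulo $H_\mathbb{Z}$, so $\phi_b$ is globally defined.

The next lemma is a form of Mumford's theorem. For $k=2$, compare \cite[Section 3.1]{voisin}.

\begin{lemm}\label{lemumford} Assume that $D_t^k=0$ for all $t\in T$. Then for all $t$ in a dense Zariski open set, and for every subspace $V_0\subset E_t$ of dimension $k$, the map
\begin{equation}\label{eqtest}\phi_\nu:V_0\rightarrow\Omega_{T,t}/\mu(V_0\otimes E_t),\end{equation}
which does not depend on $\nu$, is not injective.
\end{lemm}
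\begin{proof} We view $D$ as a line bundle on $A$, trivial along the zero section. After shrinking $T$, the class of $D^k$ in $H^k(A,\Omega_A^k)$ vanishes. Over a ball in $T$, the family is the product of the base with a real torus, and this torus acts by holomorphic translations. The invariant forms are the forms on the base with values in $\bigwedge^*H_\mathbb{C}$, and $d$ acts on them as $\nabla$. Up to sign, $\nabla b$ is a Chern form of $D$. Thus $(\nabla b)^k=\overline{\partial}\gamma$ for a form $\gamma$ of type $(k,k-1)$, which we can make invariant by averaging.

In this equality, take the components which have type $(k,0)$ on the base and $(0,k)$ on the fiber. On the left we get, up to a nonzero constant, $\wedge^k\phi_b\in\bigwedge^kE_t^*\otimes\Omega^k_{T,t}$. On the right, the only contribution comes from the component of $\gamma$ in $E_t\otimes\bigwedge^{k-1}E_t^*\otimes\Omega^{k-1}_{T,t}$, and it is a sum of terms $\mu(\eta,\cdot)\wedge\gamma'$ with $\eta\in E_t$. Such terms vanish after restricting to $V_0$ and projecting modulo $\mu(V_0\otimes E_t)$. Hence the $k$-th exterior power of (\ref{eqtest}) is zero.
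\end{proof}

\subsection{Forms with poles}
Let $\mathcal{C}\rightarrow S$ be a family of smooth projective curves of genus $g\geq2$ over a smooth irreducible variety, and let $\Sigma\subset\mathcal{C}$ be a finite union of disjoint sections. The groups $H^1(C_s\setminus\Sigma)$ form a local system $H_\Sigma$. Integration over small loops, which we call the residue, gives an exact sequence
$$0\rightarrow H\rightarrow H_\Sigma\rightarrow\Div^0(\Sigma)\rightarrow0,$$
where $\Div^0(\Sigma)$ is the group of divisors of degree $0$ supported on $\Sigma$. The flat bundle $\mathcal{H}_\Sigma$ is algebraic with regular singularities, and $F^1\mathcal{H}_\Sigma$ has fiber $H^0(K_{C_s}(\Sigma))$.

Let $D\in\Div^0(\Sigma)$. Let $\eta$ be a section of $F^1\mathcal{H}_\Sigma$ and $\gamma$ a local integral section of $H_\Sigma$, both with residue $D$. By the classical reciprocity law, with a suitable sign convention,
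\begin{equation}\label{eqlift}\nu=\eta-\gamma\ \hbox{ is a lift of }D,\qquad\hbox{so that }\ \phi_\nu(\omega)=\langle\nabla\eta,\omega\rangle.\end{equation}

A holomorphic form $\omega$ on $C=C_s$ has a class in $H^1_c(C\setminus\Sigma)=H_{\Sigma,s}^*$. It is represented by $\omega-d(\chi f)$, where $f$ is the primitive of $\omega$ near $\Sigma$ which vanishes on $\Sigma$, and $\chi$ is a cutoff function. We still write $\langle\,\cdot\,,\omega\rangle$ for the pairing. The annihilator of $H^0(K_C)$ in $H_{\Sigma,s}$ is $H^0(K_C(\Sigma))$.

For $\xi\in T_{S,s}$ and $q\in H^0(2K_C)$, let $\xi(q)$ be the pairing of $q$ with the Kodaira--Spencer class of $\xi$, normalized so that $\mu(\omega,\omega')(\xi)=\xi(\omega\omega')$. This formula remains valid in the presence of poles.

\begin{lemm}\label{lepoles} Let $\alpha$ be a relative meromorphic $1$-form, regular outside $\Sigma$, with a pole of order at most $m_p$ along each section $p$ of $\Sigma$. If $\omega\in H^0(K_C)$ vanishes to order at least $m_p$ at each $p$, then
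$\langle\nabla_\xi[\alpha],\omega\rangle=\xi(\alpha\omega)$.
\end{lemm}
\begin{proof} Restrict the family to a disc with coordinate $t$, with $\xi=\partial/\partial t$. Near $\Sigma$, choose holomorphic coordinates $(z,t)$ in which $\Sigma=\{z=0\}$. Let $v$ be a $C^\infty$ lift of $\xi$ of type $(1,0)$, equal to $\partial/\partial t$ in these coordinates. Extend $\alpha$ to a $(1,0)$-form $\tilde\alpha$ with $\tilde\alpha(v)=0$. Then $\nabla_\xi[\alpha]$ is represented by $\dot\alpha=(i_vd\tilde\alpha)_{\mid C}$. Up to sign, the $(0,1)$-part of $\dot\alpha$ is the contraction of $\alpha$ with the Kodaira--Spencer form $\overline{\partial}v$. So $\int_C\dot\alpha\wedge\omega=\xi(\alpha\omega)$, exactly as for holomorphic $\alpha$. Near $p$, the form $\dot\alpha$ is meromorphic with a pole of order at most $m_p$. By Stokes, the remaining term $\int\dot\alpha\wedge d(\chi f)$ is a sum of residues of $f\dot\alpha$, and this form is holomorphic.
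\end{proof}

\subsection{The Ax--Schanuel theorem}
We now assume that the family is Hodge generic and has nonconstant moduli map $S\rightarrow\mathcal{M}_g$. Let $R\subset\Div^0(\Sigma)_\mathbb{C}$ be the span of the divisors which are torsion on every fiber. Fix a very general point $s\in S$. Then $J(C_s)$ has Mumford--Tate group ${\rm GSp}(2g)$, and every element of $\Div^0(\Sigma)$ which is torsion on $C_s$ belongs to $R$.

Let $G\subset{\rm GL}(\mathcal{H}_{\Sigma,s})$ be the Zariski closure of the monodromy group. In the bundle of isomorphisms $e:\mathcal{H}_{\Sigma,s}\rightarrow\mathcal{H}_{\Sigma,t}$, $t\in S$, let $P$ be the Zariski closure of the set of parallel transports. As the singularities are regular, $P\rightarrow S$ is a principal $G$-bundle with a flat connection whose Galois group is $G$.

We use \cite[Theorem A]{bcfn}, which reads as follows. {\it Assume that $G$ is sparse, that is, no proper analytic subgroup is Zariski dense. Let $X\subset P$ be an irreducible algebraic subvariety, and let $Z$ be an irreducible analytic subset of the intersection of $X$ with a horizontal leaf. If $\dim X<\dim Z+\dim G$, then the image of $Z$ lies in an algebraic subvariety of $S$ over which the Galois group is a proper subgroup of $G$.}

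\begin{prop}\label{propas} (i) For a suitable splitting $\mathcal{H}_{\Sigma,s}=\mathcal{H}_s\oplus\Div^0(\Sigma)_\mathbb{C}$, one has
$$G={\rm Sp}(\mathcal{H}_s)\ltimes{\rm Hom}(\Div^0(\Sigma)_\mathbb{C}/R,\mathcal{H}_s).$$

(ii) Let $X\subset P$ be Zariski closed. Let $Z\subset S$ be an irreducible analytic germ at $s$ along which the moduli map is not constant. If the parallel transport from $s$ to $t$ belongs to $X$ for all $t\in Z$, then ${\rm codim}_SZ\geq{\rm codim}_PX$.
\end{prop}
\begin{proof} Let $Y$ be a desingularization of an irreducible subvariety of $S$ through $s$ on which the moduli map is not constant, and let $G_Y$ be its algebraic monodromy group. The monodromy of $H$ on $Y$ is infinite, since the period map is not constant. By the normality theorem of Deligne and Andr\'e \cite{andre}, it is Zariski dense in ${\rm Sp}(\mathcal{H}_s)$.

The kernel of $G_Y\rightarrow{\rm Sp}(\mathcal{H}_s)$ is an ${\rm Sp}$-submodule of ${\rm Hom}(\Div^0(\Sigma)_\mathbb{C},\mathcal{H}_s)$. It therefore equals ${\rm Hom}(\Div^0(\Sigma)_\mathbb{C}/R_Y,\mathcal{H}_s)$ for some subspace $R_Y$. A Levi subgroup provides a splitting of $\mathcal{H}_{\Sigma,s}$, and we see that the residue identifies the space of $G_Y$-invariant classes with $R_Y$.

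A torsion divisor has a multiple of the form ${\rm div}\,f$, and the class of $df/f$ is invariant. Hence $R\subset R_Y$. Conversely, the invariant classes form a rational mixed Hodge substructure, by the theorem of the fixed part \cite{sz}. It has type $(1,1)$ because the residue is injective on it. By (\ref{eqlift}), the residue of an integral class lying in $F^1$ is a principal divisor on $C_s$. Hence $R_Y=R$. Taking $Y=S$ proves (i), and we also get $G_Y=G$ for every $Y$ as above.

By (i), the Lie algebra $\mathfrak{g}$ of $G$ is perfect. If a subalgebra $\mathfrak{h}$ has algebraic hull $\mathfrak{g}$, then $[\mathfrak{h},\mathfrak{h}]=[\mathfrak{g},\mathfrak{g}]=\mathfrak{g}$ by a theorem of Chevalley. So $G$ is sparse. If (ii) failed, the theorem quoted above, applied to a component of $X$, would give a subvariety $Y\supset Z$ with $G_Y\not=G$.
\end{proof}

\section{Proof of Theorem \ref{theomain}}
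We treat general curves (case (i)) and hyperelliptic curves (case (ii)) together. In case (i), put $\overline{C}=C$ and $L=K_C$. In case (ii), put $\overline{C}=C/\iota=\mathbb{P}^1$ and $L=\mathcal{O}(g-1)$. In both cases $V:=H^0(\overline{C},L)$ is the space $H^0(K_C)$, the cotangent space to the moduli stack is $W:=H^0(\overline{C},L^{2})$, and $\mu$ is the multiplication map. The main step is the following.

\begin{prop}\label{propsupport} Let $g\geq2k$ and let $C$ be very general, in case (i) or (ii). If $D^k=0$, then a nonzero multiple of $D$ is linearly equivalent to a divisor supported over at most $k-1$ points of $\overline{C}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{theomain}] We use here Corollary \ref{coropoints} and Lemma \ref{levanish}, whose proofs in Section \ref{secpoints} do not depend on the present section. Assume $D^k=0$, and let $D'\sim ND$ be the divisor given by Proposition \ref{propsupport}.

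In case (i), suppose that $D'$ is a nonzero divisor, supported on $n\leq k-1$ points. Corollary \ref{coropoints} gives $D^{g-n}\not=0$, which is absurd since $g-n\geq k$. So $D$ is torsion.

In case (ii), $2ND\sim D'-\iota D'$ has the required form. Conversely, if $w$ is a Weierstrass point, then $p-\iota p\sim2(p-w)$ has square zero by Lemma \ref{levanish}. A linear combination of $k-1$ elements of square zero has vanishing $k$-th power.
\end{proof}

\subsection{The equation $\wedge^k\phi=0$}
Here the ground field is any algebraically closed field of characteristic $0$. In case (i) we assume that $C$ has no pencil of degree at most $k$, which holds for a general curve of genus $g\geq2k$.

\begin{lemm}\label{lealg} Let $g\geq2k$ and let $\phi:V\rightarrow W$ be a linear map. Assume that for all $p_1,\ldots,p_k\in\overline{C}$ and all $\omega_1,\ldots,\omega_k\in V$ vanishing at these points,
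\begin{equation}\label{eqdet}\det\big(\phi(\omega_i)(p_l)\big)_{i,l}=0.\end{equation}
Then there is a rational section $\eta$ of $L$ such that
$$V':=\{\omega\in V,\ \phi(\omega)=\eta\omega\}$$
has codimension $r\leq k-1$ in $V$. Moreover, $\eta$ has at most $r$ distinct poles.
\end{lemm}
\begin{proof} For a finite set $Z\subset\overline{C}$, let $V_Z$ be the kernel of
$${\rm ev}_Z:V\rightarrow\bigoplus_{p\in Z}(L_p\oplus L^2_p),\qquad\omega\mapsto(\omega(p),\phi(\omega)(p))_{p\in Z}.$$
By (\ref{eqdet}), this map is not surjective if $|Z|=k$. Let $r\leq k-1$ be the largest integer such that it is surjective for a general set $Z$ of $r$ points. For such a set, $\dim V_Z=g-2r\geq2$, and evaluation at a further general point has rank at most $1$ on $V_Z$. This means that $\eta_Z:=\phi(\omega)/\omega$ does not depend on the nonzero element $\omega\in V_Z$.

Let $Z'$ be obtained from $Z$ by replacing one point by a general point $q$. The space $V_{Z\cup\{q\}}$ is nonzero and lies in both $V_Z$ and $V_{Z'}$, so $\eta_Z=\eta_{Z'}$. Changing the points one at a time, we find that $\eta_Z=\eta$ is independent of the general set $Z$.

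It follows that $V_Z$ is the space of elements of $V'$ vanishing on $Z$. As it is nonzero, the $r$ general points of $Z$ impose independent conditions on $V'$. Hence $\dim V'=g-r$. Finally, the poles of $\eta$ are base points of $V'$. There are at most $r$ of them, because any $r+1\leq k$ points of $\overline{C}$ impose independent conditions on $V$.
\end{proof}

\subsection{Proof of Proposition \ref{propsupport}}
We may assume $k\geq2$. In the universal Jacobian, the hypothesis and the conclusion of the proposition each define a countable union of closed subsets. If the proposition were false, a component of the first union would dominate the moduli space without being contained in the second. Cutting it by a general linear section through a very general point, we would get a counterexample over a base which is \'etale over the moduli stack.

So let $\mathcal{C}\rightarrow S$ be a family with $S$ irreducible and \'etale over the moduli stack, and let $D$ be a section of its Jacobian with $D_s^k=0$ for all $s$. It suffices to prove the conclusion at a very general point of $S$. We freely replace $S$ by a variety which is \'etale over it. We can then assume that $D$ is a combination of disjoint sections, and that it is the residue of an algebraic relative $1$-form $\eta_0$ with simple poles. In case (ii), we replace $D$ by $D-\iota D\sim2D$ and take $\eta_0$ anti-invariant under $\iota$.

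Let $\phi(\omega)=\langle\nabla[\eta_0],\omega\rangle$, as in (\ref{eqlift}). This is an algebraic morphism $E\rightarrow\Omega_S$. It satisfies (\ref{eqdet}) over a dense Zariski open set. Indeed, let $V_0$ be the span of the $\omega_i$. All elements of $\mu(V_0\otimes V)$ vanish at the points $p_l$, so a nonzero determinant would contradict Lemma \ref{lemumford}.

We apply Lemma \ref{lealg} at the geometric generic point and spread out. We get a subbundle $V'\subset E$ of corank $r\leq k-1$ and an algebraic relative meromorphic $1$-form $\eta$ on $\mathcal{C}$, anti-invariant in case (ii). Its polar set $B$ is a union of disjoint sections, lying over at most $r$ points of $\overline{C}$. We can assume that $\Sigma:=B\cup{\rm Supp}\,D$ is also a union of disjoint sections. Consider the algebraic section
$$\sigma:=[\eta_0-\eta]\in\Gamma(S,\mathcal{H}_\Sigma).$$

\begin{claim}\label{claimrank} The map $\tau:=\nabla\sigma:T_S\rightarrow\mathcal{H}_\Sigma$ has rank at most $r$.
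\end{claim}

Assume the claim and let $s\in S$ be very general. In a flat trivialization near $s$, the section $\sigma$ becomes a map to $\mathcal{H}_{\Sigma,s}$. Put $v=\sigma(s)$. The level set $\{\sigma=v\}$ has codimension at most $r<\dim S$. Along it, the parallel transports lie in
$$X=\{e:\mathcal{H}_{\Sigma,s}\rightarrow\mathcal{H}_{\Sigma,t}\ \hbox{in }P,\ e(v)=\sigma(t)\}.$$
Each fiber of $X\rightarrow S$ is empty or is a coset of the stabilizer of $v$. So ${\rm codim}_PX\geq\dim G\cdot v$, and Proposition \ref{propas}(ii) gives $\dim G\cdot v\leq r<2g$.

By Proposition \ref{propas}(i), the orbit of a class whose residue is not in $R$ has dimension $2g$. Hence the residue of $v$ lies in $R$, and therefore
$$D\in\Div^0(B)_\mathbb{C}+R.$$
Both subspaces are defined over $\mathbb{Q}$. So a nonzero multiple of $D$ is linearly equivalent to a divisor supported on $B$. This proves Proposition \ref{propsupport}, assuming the claim.

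\begin{proof}[Proof of Claim \ref{claimrank}] The residues of $\eta_0$ are constant, so $\nabla[\eta_0]$ takes values in $\mathcal{H}$, and $\tau$ takes values in the flat subbundle $\mathcal{H}_B$. Let $\omega$ be a local section of $V'$. The product $\eta\omega=\phi(\omega)$ is holomorphic, so Lemma \ref{lepoles} gives
\begin{equation}\label{eqorth}\langle\tau(\xi),\omega\rangle=\xi(\phi(\omega))-\xi(\eta\omega)=0\end{equation}
for all tangent vectors $\xi$. As $\nabla\tau=0$, differentiating (\ref{eqorth}) gives
\begin{equation}\label{eqsym}\langle\tau(\xi),\nabla_{\xi'}\omega\rangle=\langle\tau(\xi'),\nabla_\xi\omega\rangle,\end{equation}
where $\omega$ is differentiated as a section of $\mathcal{H}_B^*$.

We now work at a point $s$. Put
$$T_0=\tau^{-1}\big(H^0(K_C(B))\big),\qquad U=\tau(T_0),\qquad T_1={\rm Ker}\,\tau.$$
Since $H^0(K_C(B))$ is the annihilator of $V$, formula (\ref{eqorth}) shows that ${\rm codim}\,T_0\leq r$. Hence ${\rm codim}\,T_1\leq r+\dim U$, and it remains to prove that $U=0$.

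Let $u\in U$, $\omega\in V'$ and $\xi'\in T_1$. By (\ref{eqsym}), $\langle u,\nabla_{\xi'}\omega\rangle=0$. Extend $u$ to a local section of $F^1\mathcal{H}_B$. Then $\langle u,\omega\rangle$ vanishes identically. As $\omega$ vanishes on $B$, Lemma \ref{lepoles} gives
$$\xi'(u\omega)=\langle\nabla_{\xi'}u,\omega\rangle=-\langle u,\nabla_{\xi'}\omega\rangle=0.$$
The product $u\omega$ belongs to $W=T_{S,s}^*$; in case (ii) this is because $u$ is anti-invariant. Thus $U\cdot V'$ is contained in the annihilator of $T_1$, and $\dim U\cdot V'\leq r+\dim U$.

If $U\not=0$, the Hopf lemma gives $\dim U\cdot V'\geq\dim U+(g-r)-1$. Then $g\leq2r+1\leq2k-1$, contrary to our assumption.
\end{proof}

\subsection{Consequences for $0$-cycles}\label{seccons}
For $D\in\Pic^0(C)$, let $x$ be the corresponding point of $J(C)$. By \cite[Lemma 1.7]{voisinchowab}, $D^k=0$ if and only if the Pontryagin power $(\{x\}-\{0\})^{*k}$ vanishes in $\CH_0(J(C))$.

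This is also equivalent to the vanishing of $D^{\times k}$ in $\CH_0(C^k)$, by the argument of \cite[Lemma 1.1]{voisin}. Indeed, under the sum map $C^k\rightarrow J(C)$, the cycle $D^k$ pulls back to $k!\,D^{\times k}$. In the other direction, the Fourier transform of the push-forward of $D^{\times k}$ has $\pm D^k$ as its component of codimension $k$.

Finally, by \cite[Proposition 1.9]{voisinchowab}, a relation $\sum_{i=1}^k\{x_i\}=k\{0\}$ implies $(\{x_i\}-\{0\})^{*k}=0$ for each $i$. Theorem \ref{theomain}(i) thus gives:

\begin{coro} Let $C$ be a very general curve of genus $g\geq2k$.

(i) For every nontorsion $D\in\Pic^0(C)$, the cycles $D^{\times k}\in\CH_0(C^k)$ and $(\{x\}-\{0\})^{*k}\in\CH_0(J(C))$ are nonzero.

(ii) An effective $0$-cycle on $J(C)$ which is rationally equivalent to $k\{0\}$ is supported on torsion points.
\end{coro}

\section{Proof of Theorem \ref{theopoints}}\label{secpoints}
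Let $\Mct_{g,n}\subset\Mbar_{g,n}$ be the stack of curves of compact type, with universal curve $\pi:\mathcal{C}\rightarrow\Mct_{g,n}$. Line bundles of degree $0$ on every component form a principally polarized abelian scheme $\mathcal{J}\rightarrow\Mct_{g,n}$.

For $I\subset\{2,\ldots,n\}$, let $\Delta_{h,I}$ be the boundary divisor of curves with a node whose side not containing $p_1$ has genus $h$ and markings $I$. These sides sweep out a divisor $\mathcal{C}_{h,I}\subset\mathcal{C}$. Put $a_I=\sum_{i\in I}a_i$. The line bundle
\begin{equation}\label{eqL}\mathcal{L}=\mathcal{O}_\mathcal{C}\Big(\sum_ia_ip_i+\sum_{h,I}a_I\,\mathcal{C}_{h,I}\Big)\end{equation}
has degree $0$ on every component of every fiber. It defines a section $D$ of $\mathcal{J}$ which extends $\sum a_ip_i$.

From now on, $L$ denotes the symmetric line bundle on $\mathcal{J}$ obtained by restricting the square of the Poincar\'e bundle to the diagonal. It is trivial along the zero section. It represents four times the polarization, so it is generated by its sections on each fiber. We put $\theta=D^*c_1(L)$, and we fix an extension of $\theta$ to $\Mbar_{g,n}$. The formula for the class of the zero section of an abelian scheme (see \cite{hain}, \cite{gz}) gives
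\begin{equation}\label{eqdr}\theta^g=4^g\,g!\ D^*[0]\quad{\rm in}\ \CH^g(\Mct_{g,n}).\end{equation}

Let $\lambda_g=c_g(E)$. The pull-back of $E$ to $\Mbar_{g-1,n+2}$ has a trivial quotient, so $\lambda_g$ kills all cycles lying over the complement of $\Mct_{g,n}$. In particular, a relation in $\CH^*(\Mct_{g,n})$ holds on $\Mbar_{g,n}$ after multiplication by $\lambda_g$.

\subsection{The class $\lambda_g\theta^g$}
Let $T$ be a smooth variety mapping to $\Mct_{g,n}$. With the notation of Section \ref{secinf}, we say that $t\in T$ is {\it nondegenerate} if for some $\omega\in E_t$, the map
\begin{equation}\label{eqnondeg}E_t\oplus E_t\rightarrow\Omega_{T,t},\qquad(\omega',\omega'')\mapsto\mu(\omega,\omega')+\phi_b(\omega'')\end{equation}
is injective. This condition is open in the Euclidean topology. Its interest comes from the following lemma.

\begin{lemm}\label{lesplit} Assume that $\mathcal{J}_T$ is a product of $m$ nonzero principally polarized abelian schemes, and that $T$ has a nondegenerate point. Then $D_t^m\not=0$ for some $t\in T$.
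\end{lemm}
\begin{proof} We have $E=\bigoplus_{v=1}^mE_v$, with $\mu(E_v\otimes E_w)=0$ for $v\not=w$. Let $\omega=\sum\omega_v$ make (\ref{eqnondeg}) injective. Then all the $\omega_v$ are nonzero, so they span a space $V_0$ of dimension $m$. Moreover $\mu(V_0\otimes E_t)=\mu(\omega\otimes E_t)$. Hence (\ref{eqtest}) is injective. As nondegenerate points meet every dense Zariski open set, Lemma \ref{lemumford} concludes the proof.
\end{proof}

Nondegeneracy can be read on Chern forms. The bundle $L$ has a canonical smooth metric, for which $[2]^*L\cong L^{4}$ is an isometry. The pull-back by $D$ of its Chern form is the Betti form $\beta$. In a unitary frame $e_1,\ldots,e_g$ of $E$, it is a positive multiple of $\sqrt{-1}\sum_i\phi_b(e_i)\wedge\overline{\phi_b(e_i)}$.

The Hodge metric on $E$ has curvature matrix $\big(\sum_r\mu(e_i,e_r)\wedge\overline{\mu(e_l,e_r)}\big)_{i,l}$. Let $d\omega$ be the standard Gaussian measure on $E_t$. Expanding the determinant and using Wick's formula for Gaussian moments, we get for the top Chern form
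$$\mathbf{c}_g=\int_{E_t}\ \prod_{i=1}^g\Big(\frac{\sqrt{-1}}{2\pi}\,\mu(\omega,e_i)\wedge\overline{\mu(\omega,e_i)}\Big)\,d\omega.$$
It follows that {\it the forms $\mathbf{c}_g$ and $\mathbf{c}_g\wedge\beta^g$ are strongly positive, and the second one is nonzero exactly at the nondegenerate points.}

We need to know that no mass is lost at the boundary. Without the factor $\lambda_g$, formulas of this kind are proved in \cite{gv} and \cite{guo}. Like those papers, we use Tate's limit process.

\begin{prop}\label{propint} Let $Y$ be a smooth projective variety of dimension $2g+j$ mapping to $\Mbar_{g,n}$. Assume that the inverse image $T$ of $\Mct_{g,n}$ is the complement of a simple normal crossing divisor. Let $N_1,\ldots,N_j$ be line bundles on $Y$ with smooth semipositive Chern forms $\alpha_1,\ldots,\alpha_j$. Then
\begin{equation}\label{eqint}\int_Y\lambda_g\,\theta^g\,N_1\cdots N_j=\int_T\mathbf{c}_g\wedge\beta^g\wedge\alpha_1\wedge\ldots\wedge\alpha_j.\end{equation}
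\end{prop}
\begin{proof} Put $\Omega=\mathbf{c}_g\wedge\alpha_1\wedge\ldots\wedge\alpha_j$, a closed positive form on $T$. We first note the following comparison principle.

\vspace{0.2cm}

(*) {\it Let $\omega_1,\omega_2$ be smooth closed semipositive $(1,1)$-forms on $T$. Assume that $\omega_1=\omega_2+dd^cv$, where $v$ is smooth and tends to $-\infty$ along $Y\setminus T$. Then $\int_T\Omega\wedge\omega_1^g\leq\int_T\Omega\wedge\omega_2^g$.}

\vspace{0.2cm}

Indeed, given $x_0\in\mathbb{R}$, let $\chi$ be a smooth convex function, constant near $-\infty$, with $\chi(x)=x$ for $x\geq x_0$. The form $\omega_3=\omega_2+dd^c\chi(v)$ is semipositive and equals $\omega_1$ on $\{v>x_0\}$. As $\chi(v)$ is constant outside a compact set, Stokes gives $\int\Omega\wedge\omega_3^g=\int\Omega\wedge\omega_2^g$. Letting $x_0$ tend to $-\infty$ proves (*).

Choose an ample line bundle $M$ on $Y$, with a K\"ahler Chern form $\alpha_0$, such that $L\otimes M$ is generated on $\mathcal{J}_T$ by finitely many algebraic sections $s_i$. Put $u=\log\sum\|s_i\|^2$. Let $s_\partial$ be an equation of $Y\setminus T$, with $\|s_\partial\|<1$ for a smooth metric. Let $\rho$ be a positive multiple of $-\log\|s_\partial\|$, small enough that $\alpha_0-dd^c\rho\geq0$ on $T$.

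We claim that $|u|\leq K\rho$ for some constant $K>0$. The function $[2]^*u-4u$ is the logarithm of the ratio of $\sum\|[2]^*s_i\|^2$ and $(\sum\|s_i\|^2)^4$. When the $[2]^*s_i$ are viewed as sections of $L^4\otimes M$, this ratio does not depend on the metric of $L$. We can thus compute it with a metric which extends continuously to a projective model of $(\mathcal{J}_T,L)$ over $Y$. Both families of sections are regular and without common zero over $T$. So the Nullstellensatz gives $|[2]^*u-4u|\leq K\rho$. As $u$ is bounded on each fiber, we have
$$u=-\sum_{l\geq0}4^{-l-1}[2^l]^*([2]^*u-4u),$$
which proves the claim.

For $l\geq0$, put $\epsilon=4^{-l}$, $u_l=(2^lD)^*u$ and
$$\beta_l=\beta+\epsilon(\alpha_0+dd^cu_l).$$
This is $\epsilon$ times the pull-back of the Fubini--Study form under the map given by the sections $(2^lD)^*s_i$. It is therefore semipositive. It extends smoothly to a modification $Y_l\rightarrow Y$ which is an isomorphism over $T$ and has normal crossing boundary. Its class on $Y_l$ is $\theta+\epsilon M$, up to boundary divisors, which are killed by $\lambda_g$.

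By \cite[Corollary 5.23]{cks}, when the local monodromies are unipotent, the Chern forms of the Hodge metric define currents representing the Chern classes of the canonically extended Hodge bundle. So $\mathbf{c}_g$ represents $\lambda_g$ on $Y_l$. For $x\geq0$, set
$$I(x)=\int_T\Omega\wedge(\beta+x\alpha_0)^g,\qquad Q(x)=\int_Y\lambda_g\,(\theta+xM)^g\,N_1\cdots N_j.$$
We have just shown that $\int_T\Omega\wedge(\beta_l+x\alpha_0)^g=Q(\epsilon+x)$. We apply (*) to the two triples
\begin{align*}
\omega_1&=\beta+\epsilon\alpha_0+2K\epsilon(\alpha_0-dd^c\rho),&\omega_2&=\beta_l+2K\epsilon\alpha_0,&v&=-\epsilon(u_l+2K\rho),\\
\omega_1&=\beta_l+2K\epsilon(\alpha_0-dd^c\rho),&\omega_2&=\beta+(2K+1)\epsilon\alpha_0,&v&=\epsilon(u_l-2K\rho).
\end{align*}
This gives $I(\epsilon)\leq Q((2K+1)\epsilon)$ and $Q(\epsilon)\leq I((2K+1)\epsilon)$. By the first inequality, the nonnegative coefficients of the polynomial $I$ are finite. Letting $l$ tend to infinity, we get $I(0)=Q(0)$.
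\end{proof}

\begin{coro}\label{coronef} For any projective variety $Y\rightarrow\Mbar_{g,n}$ of dimension $2g+j$ and any nef line bundles $N_1,\ldots,N_j$ on $Y$, one has $\int_Y\lambda_g\theta^gN_1\cdots N_j\geq0$.
\end{coro}
\begin{proof} The number is zero if the image of $Y$ misses $\Mct_{g,n}$. Otherwise, pass to a resolution, approximate the $N_i$ by ample classes, and apply (\ref{eqint}).
\end{proof}

\subsection{Proof of Theorem \ref{theopoints}}
Let $\overline{S}$ be the closure of $S$ in $\Mbar_{g,n}$, and put
$$j:=\dim S-2g=g-3+n-c\geq n-2.$$
Let $\psi_1$ be the cotangent class at $p_1$. For a stable tree $\Gamma$ of genus $g$ with $n$ legs, let $\xi_\Gamma:\Mbar_\Gamma=\prod_v\Mbar_{g_v,n_v}\rightarrow\Mbar_{g,n}$ be the gluing map. The theorem follows from the two results below.

\begin{prop}\label{proppos} The number (\ref{eqnumber}) is positive.
\end{prop}

\begin{lemm}\label{letrees} One has $\lambda_g\theta^g\psi_1^j=\lambda_g\theta^g\sum_\Gamma c_\Gamma\,\xi_{\Gamma*}[\Mbar_\Gamma]$ for some $c_\Gamma\in\mathbb{Q}$, where each tree $\Gamma$ has $j$ edges and at least $g-c$ vertices of positive genus.
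\end{lemm}

\begin{proof}[Proof of Theorem \ref{theopoints}] Suppose that $D^{g-c}$ vanishes at a very general point of $S$. By specialization, it vanishes at every point of $\overline{S}\cap\Mct_{g,n}$.

By the two results above, $\lambda_g\theta^g$ has nonzero degree on $\xi_\Gamma^*[\overline{S}]$ for one of the trees $\Gamma$. The refined pull-back $\xi_\Gamma^*[\overline{S}]$ is a cycle of dimension $2g$ supported on $\xi_\Gamma^{-1}(\overline{S})$. Covering a suitable component, we get a smooth projective variety $Y\rightarrow\xi_\Gamma^{-1}(\overline{S})$ of dimension $2g$ with $\int_Y\lambda_g\theta^g\not=0$. Its compact type locus $T$ is nonempty, and we can assume that $Y\setminus T$ is a simple normal crossing divisor.

By Proposition \ref{propint}, $T$ has a nondegenerate point. Over $T$, the Jacobian is the product of the Jacobians attached to the vertices of $\Gamma$, and $m\geq g-c$ of these are nonzero. Lemma \ref{lesplit} gives a point of $T$ where $D^m\not=0$, a contradiction.
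\end{proof}

\begin{proof}[Proof of Lemma \ref{letrees}] We first recall the compact type version of the relation of \cite{bssz}, with a short proof. By (\ref{eqL}), $p_1^*c_1(\mathcal{L})=-a_1\psi_1$. The cycle $D^*[0]$ is supported on the locus where $\mathcal{L}$ is trivial on the fibers. Over this locus, $\mathcal{L}$ is the pull-back of $p_1^*\mathcal{L}$. Hence
$$\pi^*D^*[0]\cdot\big(c_1(\mathcal{L})+a_1\pi^*\psi_1\big)=0.$$
Multiply by the class of $\omega_{\log}:=\omega_\pi(\sum p_i)$, which is trivial along the marked sections, and push forward. We get
\begin{equation}\label{eqbssz}D^*[0]\cdot\Big((2g-2+n)\,a_1\psi_1+\sum_{h,I}(2h-1+|I|)\,a_I\,\Delta_{h,I}\Big)=0\quad{\rm in}\ \CH^*(\Mct_{g,n}).\end{equation}
This holds in every genus, including $0$ and $1$.

In a tree $\Gamma$, give the $i$-th leg the weight $a_i$. Give a half-edge at a vertex $v$ the total weight of the legs lying beyond that edge, as seen from $v$. The weights at each vertex add up to $0$. On the stratum of $\Gamma$, formula (\ref{eqL}) shows that $D=(D_v)_v$, where $D_v$ is the section defined by the weights at $v$. So $\xi_\Gamma^*D^*[0]=\prod_vD_v^*[0]$, and we can apply (\ref{eqbssz}) again at the vertex carrying $p_1$.

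Since $a_1\not=0$, each application trades one factor $\psi_1$ for a new edge, and only edges of nonzero weight occur. After $j$ steps, using (\ref{eqdr}) and multiplying by $\lambda_g$, we get the stated formula, with trees having $j$ edges and only nonzero weights.

In such a tree, $n_v\geq2$ for all $v$, and $\sum_v(n_v-2)=n-2$. A vertex of genus $0$ has $n_v\geq3$, so there are at most $n-2$ of them. At least $j+1-(n-2)=g-c$ vertices thus have positive genus.
\end{proof}

For Proposition \ref{proppos} we need one more lemma. The use of Ax--Schanuel to study the rank of Betti maps goes back to \cite{acz} and \cite{gao}.

\begin{lemm}\label{lenondeg} The smooth locus of $S$ has a nondegenerate point.
\end{lemm}
\begin{proof} We work on a smooth \'etale chart of $S$, with $\Sigma=\{p_1,\ldots,p_n\}$. As $\dim S>n$, the moduli map is not constant. If $ND$ were principal along $S$, the curves would map to $\mathbb{P}^1$ with fixed degree and with at most $2g-2+n$ branch points outside $0$ and $\infty$. This would give $\dim S\leq2g-3+n$, that is, $c\geq g$. Hence $D\not\in R$.

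Let $s$ be very general and let $0\not=\omega\in E_s$. Let $\eta\in F^1\mathcal{H}_{\Sigma,s}$ be the unique real class with residue $D$. Let $S'$ be the manifold of triples $(t,\omega_t,\eta_t)$, where $t$ is close to $s$, $\omega_t\in E_t$, and $\eta_t\in F^1\mathcal{H}_{\Sigma,t}$ has residue $D$. It has dimension $4g+j$. Parallel transport defines a holomorphic map
$$f:S'\rightarrow\mathcal{H}_s\times(\eta+\mathcal{H}_s)$$
to a space of dimension $4g$. Its fiber over $(\omega,\eta)$ is the set of $t$ at which $\omega$ and $\eta$ both remain in $F^1$. We claim that every component $Z$ of this fiber at $s$ has dimension at most $j$.

Suppose first that the moduli map is not constant on $Z$. As $D\not\in R$, the group $G$ acts transitively on $(\mathcal{H}_s\setminus0)\times(\eta+\mathcal{H}_s)$. So $X=\{e\in P,\ e(\omega)\in F^1,\ e(\eta)\in F^1\}$ has codimension $2g$ in $P$, and Proposition \ref{propas}(ii) gives $\dim Z\leq j$.

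Suppose next that the curve $C$ is constant along $Z$. By (\ref{eqlift}), $Z$ then lies in a fiber of the map $(p_i)\mapsto\sum a_ip_i\in J(C)$, defined on $n$-tuples of distinct points. Along a fiber of dimension at least $n-1$, the differential has rank at most $1$, so the $p_i$ all have the same canonical image. This forces $C$ to be hyperelliptic, $n=2$ and $p_2=\iota p_1$. But $p_1-\iota p_1$ is not constant. So $\dim Z\leq n-2\leq j$, and the claim is proved.

By the claim, $f$ is open near $(s,\omega,\eta)$. Its critical values lie in a countable union of locally closed complex submanifolds of positive codimension. These cannot cover an open subset of $\mathcal{H}_s\times(\eta+H_{s,\mathbb{R}})$. Hence $f$ is a submersion at some point $(t,\omega_t,\eta_t)$ with $\eta_t$ real. This means that the map
$$T_{S,t}\rightarrow(\mathcal{H}_t/E_t)^2,\qquad\xi\mapsto(\nabla_\xi\omega_t,\nabla_\xi\eta_t)$$
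is surjective, where $\omega_t$ and $\eta_t$ are extended to a local section of $S'$. As $\eta_t$ is real, (\ref{eqlift}) shows that the transpose of this map is (\ref{eqnondeg}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{proppos}] Choose a generically finite cover $Y\rightarrow\overline{S}$ satisfying the assumptions of Proposition \ref{propint}. We use the standard facts that $\lambda_1$ and $\psi_1$ are nef and that $\kappa_1=\pi_*(c_1(\omega_{\log})^2)$ is ample on $\Mbar_{g,n}$ (see \cite[Chapter XIV]{acg}). By Grothendieck--Riemann--Roch, the vector bundle $\mathcal{F}=\pi_*\omega_{\log}^{2}$ has first Chern class $h=\lambda_1+\kappa_1$, which is ample. On $Y$, the class $h$ is represented by a semipositive form which is positive at the general point. Proposition \ref{propint} and Lemma \ref{lenondeg} thus give
$$\int_Y\lambda_g\theta^gh^j>0.$$

Filter the pull-back of $\mathcal{F}$ to $Y$ by the order of vanishing along the section $p_1$. As $p_1^*\omega_{\log}$ is trivial, the $i$-th graded piece injects into the $i$-th power of the cotangent line at $p_1$. Taking determinants, we find an integer $N>0$ such that $N\psi_1-h$ is the class of an effective divisor on $Y$. Now
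$$(N\psi_1)^j-h^j=(N\psi_1-h)\sum_{i=0}^{j-1}(N\psi_1)^ih^{j-1-i}.$$
Applying Corollary \ref{coronef} to the components of this divisor, we get
$N^j\int_Y\lambda_g\theta^g\psi_1^j\geq\int_Y\lambda_g\theta^gh^j>0$.
\end{proof}

\subsection{Proof of Proposition \ref{propsharp}}
The case $m=1$ of the next lemma follows from \cite[Proposition 1.9]{voisinchowab}, and the case $(d,m)=(3,2)$ appears in \cite[Section 2.2]{cnp}.

\begin{lemm}\label{levanish} Let $p,q$ be points of a smooth projective curve $C$. Assume that $dq\sim mp+F$, where $m\geq1$ and $F$ is effective. Then $(p-q)^{d-m+1}=0$.
\end{lemm}
\begin{proof} Put $D_y=y-q$ for $y\in C$. The map $y\mapsto D_y^i$ is induced by a correspondence, namely the $i$-th power of a Poincar\'e divisor on $C\times J(C)$. It therefore respects linear equivalence. Taking logarithms, we see that $\prod(1+D_y)^{n_y}\in\CH^*(J(C))$ depends only on the class of the divisor $\sum n_yy$. Hence
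$$(1+D_p)^{-m}=\prod_{y\in F}(1+D_y).$$
The right side has no component in codimension $d-m+1$. The component of the left side in that codimension is a nonzero multiple of $D_p^{d-m+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propsharp}] (i) Let $d=g-c+1$, so that $2\leq d\leq g$. The locus in $\mathcal{M}_{g,2}$ where $h^0(dp_2)\geq2$ is the locus where $H^0(K_C)\rightarrow H^0(K_{C\mid dp_2})$ is not surjective. So its components have codimension at most $g-d+1=c$. Let $S$ be a component containing the hyperelliptic curves for which $p_2$ is a Weierstrass point. Then $S$ is Hodge generic. By Lemma \ref{levanish} with $m=1$, we have $(p_1-p_2)^d=0$ along $S$. By Theorem \ref{theopoints}, the codimension of $S$ cannot be smaller than $c$.

(ii) Let $q$ be a Weierstrass point. There is a nonconstant rational function on $C$ whose only pole is at $q$, of order at most $g$. By the Riemann--Hurwitz formula, it has a ramification point $p\not=q$. Thus $gq\sim2p+F$ with $F$ effective, and Lemma \ref{levanish} gives $(p-q)^{g-1}=0$. By Corollary \ref{coropoints}, $(p-q)^{g-2}\not=0$, so $p-q$ is not torsion.
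\end{proof}

\end{document}
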